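\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\overline{\mathbb F}_p}
\newcommand{\eps}{\underline{\varepsilon}}
\newcommand{\rank}{\operatorname{rank}}

\title{A Necessary and Sufficient Condition for Half Rate in Acyclic Multiple Unicast Networks with Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In an acyclic network with link delays, precoding based network alignment (PBNA) gives each of three unicast sessions a rate close to half without memory at the intermediate nodes, provided that the transfer functions satisfy the reduced feasibility conditions. We determine when half rate is possible for any code at all. For every $K\geq3$, we show that either a single link is a generalized network sharing cut for all $K$ sessions, so that the sum rate is at most one, or every session can be given rate exactly $\frac1{K-1}$. The code has time-invariant local encoding coefficients (LECs), which are $(K-1)\times(K-1)$ matrices. It uses no memory at the intermediate nodes, works in every characteristic, and is found in polynomial time. An example shows that scalar LECs cannot replace the matrices. As a consequence, we obtain the capacity region of every acyclic three-unicast network with unit-capacity links up to sum rate two. We then take up the two questions on scalar LECs posed by Bavirisetti, Ganesan, Prasad and Rajan. We give a necessary and sufficient condition for PBNA in the transform domain to approach half rate with any number of sessions, and deduce that the reduced feasibility conditions do not suffice for time-invariant LECs. For three sessions, we find the asymptotic rate region of PBNA with arbitrary time-varying LECs and show that block time-varying LECs already achieve it.
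\end{abstract}

\section{Introduction}
\label{sec1}
Network coding achieves the capacity of multicast networks \cite{ACLY}, and linear codes for networks with or without delay have a convenient algebraic description \cite{KoM}. Much less is known for multiple unicast. At general rates, even two sessions are as hard as an arbitrary number \cite{KATW}. At unit rates, however, the two-session problem is solved \cite{WaS,ShD,CLFF}. The pair $(1,1)$ is achievable unless one link forms a generalized network sharing (GNS) cut. For three sessions at unit rate, sufficient connectivity levels are studied in \cite{HuR}.

Das et al. \cite{DVJM} adapted the interference alignment scheme of Cadambe and Jafar \cite{CaJ} in order to give each of three sessions a rate close to half. The method is called precoding based network alignment (PBNA). Following work of Han et al. \cite{HWS}, Meng et al. \cite{MRMJ} reduced its feasibility in a delay-free network to nine conditions on the transfer functions, the \emph{reduced feasibility conditions}. It was then shown in \cite{MDRJMV} that, with random local encoding coefficients (LECs), the best symmetric rate of linear precoding is $\frac13$, $\frac25$ or $\frac12$. Ramakrishnan et al. \cite{RDM} showed that whenever alignment gives half rate to three sessions of min-cut one in a delay-free network, some scheme without alignment does so too. That result is the closest precursor of our main theorem.

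Link delays create a further difficulty when the intermediate nodes have no memory, because two copies of a symbol may arrive in different slots and fail to cancel \cite{PrR}. Bavirisetti, Ganesan, Prasad and Rajan \cite{BGPR} used a cyclic prefix and a finite-field Fourier transform to carry PBNA over to such networks. They studied time-invariant, block time-varying and arbitrarily time-varying LECs. Their main feasibility theorem says that the block time-varying scheme approaches half rate if and only if the reduced feasibility conditions hold. They asked what time-varying LECs can achieve when these conditions fail, and whether the conditions are sufficient for time-invariant LECs.

The reduced feasibility conditions describe the limits of one scheme, and they fail in some networks that do support half rate. We replace them by a condition that is necessary for every code, and we then return to the two questions. Our results are the following.
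\begin{itemize}
\item \emph{Half rate (Theorem \ref{thm-main}):} For $K\geq3$ sessions and arbitrary delays, rate $\frac1{K-1}$ is achievable for every session if and only if no single link is a GNS cut for all the sessions. The rate is attained exactly, by a time-invariant code without memory at the intermediate nodes. The code treats each link symbol as $K-1$ sub-symbols, and Proposition \ref{prop-scalar} shows that scalar LECs are not enough.
\item \emph{Capacity region (Theorem \ref{thm-region}):} For three sessions, the single-link GNS bounds describe the capacity region up to sum rate two.
\item \emph{PBNA for $K$ sessions (Theorem \ref{thm-field}):} One criterion decides whether PBNA in the transform domain approaches half rate, for time-invariant and for block time-varying LECs, with any pattern of connections. Example \ref{eg-TI} then answers the question on time-invariant LECs in the negative.
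\item \emph{Time-varying LECs (Theorem \ref{thm-TV}):} For three sessions, the asymptotic rate region of PBNA with time-varying LECs is one of three explicit polytopes. It does not depend on the delays and is achieved by block time-varying LECs.
\end{itemize}
Table \ref{tab1} compares the three-session case of Theorem \ref{thm-main} with the scheme of \cite{BGPR}.

\begin{table}[ht]
\centering
\caption{Half rate for three sessions without memory at the intermediate nodes}
\label{tab1}
\begin{tabular}{|l|l|l|}
\hline
 & Block time-varying PBNA \cite{BGPR} & Theorem \ref{thm-main}\\
\hline
Condition & reduced feasibility conditions & no single-link GNS cut\\
Condition is necessary for & that scheme & every code\\
Rate & tends to $1/2$ & equals $1/2$\\
LECs & scalar, change between blocks & $2\times2$, time-invariant\\
Link alphabet & sufficiently large field & four letters suffice\\
Decoding delay & grows as the rate nears $1/2$ & at most $3\times$ the largest path delay\\
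\hline
\end{tabular}
\end{table}

Section \ref{sec2} fixes the model and states the known results that we use. Section \ref{sec3} contains the main theorem and the capacity region. Section \ref{sec4} treats PBNA in the transform domain, and Section \ref{sec5} treats time-varying LECs. Section \ref{sec6} lists what remains open. The longer proofs are in the appendices.

\emph{Notations:} All paths are directed. We write $uv$ for a link from $u$ to $v$. We write $u\preceq v$ if there is a path, possibly trivial, from $u$ to $v$, and $u\prec v$ if also $u\neq v$. Two nodes are comparable if one precedes the other in this order. The algebraic closure of $\mathbb F_p$ is $\F$. Entropies and rates are measured in link symbols. For three sessions, $i,j,k$ in one formula denote the three indices in some order, unless a range is given.

\section{System Model}
\label{sec2}
A $K$-source $K$-destination multiple unicast network with delays ($K$-S $K$-D MUN-D) is a finite directed acyclic graph, possibly with parallel links. It has distinct sources $S_1,\dots,S_K$ without incoming links and distinct destinations $T_1,\dots,T_K$ without outgoing links. Each link carries one symbol of $\mathbb F_q$ per slot, where $q$ is a power of a prime $p$, and has a non-negative integer delay. The largest delay of a path is $\Delta$. We assume that $S_i\preceq T_i$ for every $i$, and make no other assumption on the min-cuts.

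Source $S_i$ holds a uniform message $W_i$ for $T_i$, and the messages are independent. The \emph{capacity region} is the closure of the set of rate tuples achievable with vanishing error probability, when $q$ may be chosen and all nodes may use arbitrary operations and memory.

An intermediate node is \emph{memoryless} if what it sends in a slot depends only on what arrives in that slot. Sources and destinations may always use memory. A memoryless node has \emph{scalar LECs} if it sends $\mathbb F_q$-linear combinations of the arriving symbols. If $q=q_0^r$, a symbol can also be read as $r$ \emph{sub-symbols} from $\mathbb F_{q_0}$, and the LECs can be $r\times r$ matrices over $\mathbb F_{q_0}$.

\begin{definition}
For a link $e$, let $G_e$ be the directed graph on $\{1,\dots,K\}$ that has an arc $i\to j$ whenever some path from $S_i$ to $T_j$ avoids $e$. Loops are allowed. A set $\mathcal A$ of sessions is \emph{tight} if, for some link $e$, the subgraph of $G_e$ induced on $\mathcal A$ has no directed cycle and no loop.
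\end{definition}

Such a link is a GNS cut of size one for $\mathcal A$. The next lemma is the corresponding case of the GNS bound \cite{KATW}.

\begin{lemma}
\label{lem-GNS}
If $\mathcal A$ is tight, then $\sum_{i\in\mathcal A}R_i\leq1$ throughout the capacity region.
\end{lemma}
\begin{IEEEproof}
Order $\mathcal A$ so that all arcs point forwards, and reveal the messages outside $\mathcal A$. Whatever $T_j$ receives is a function of the sequence on $e$, the revealed messages and the messages earlier than $j$. Hence the messages of $\mathcal A$ can be decoded one after another from the sequence on $e$. Fano's inequality gives the bound.
\end{IEEEproof}

\subsection{Scalar LECs and the transform approach}
In Sections \ref{sec4} and \ref{sec5} we use the model of \cite{BGPR}. The LECs are scalar, each source feeds one stream $X_i$ into the network, and each destination forms one output $Y_j$. We attach a virtual link of delay zero into each source and out of each destination, so that every LEC belongs to a pair of consecutive links. If the vector $\eps$ of LECs is constant in time, then
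\[
Y_j(D)=\sum_{i=1}^K M_{ij}(\eps,D)X_i(D).
\]
Here $M_{ij}$ is the sum, over the paths from $S_i$ to $T_j$, of the product of the LECs on the path times $D$ raised to the delay of the path \cite{KoM}.

Put $m_{ij}=M_{ij}(\eps,1)$. Multiplying each LEC by $D$ raised to the delay of the link that it feeds is an automorphism of $\F(\eps,D)$, and it takes $m_{ij}$ to $M_{ij}$. With $\eps$ indeterminate, the $m_{ij}$ and the $M_{ij}$ therefore satisfy the same algebraic relations.

Let $p\nmid\ell$, and let $\alpha\in\F$ have order $\ell$. A cyclic prefix of length at most $\Delta$ and a Fourier transform convert a block of $\ell$ slots with constant LECs into $\ell$ parallel channels with gains $M_{ij}(\eps,\alpha^t)$, $0\leq t<\ell$ \cite[Section III]{BGPR}. The cost of the prefix vanishes as $\ell\to\infty$. Coefficients are chosen in $\F$, and each scheme uses a finite subfield.

For three sessions with all $m_{ij}\neq0$, define
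\[
\phi_{ij}=\frac{m_{ji}m_{ik}}{m_{jk}}.
\]
The reduced feasibility conditions are
\begin{equation}
\label{eq-red}
m_{ii}\notin\{\phi_{ij},\ \phi_{ik},\ \phi_{ij}+\phi_{ik}\},\qquad i=1,2,3.
\end{equation}

\begin{theorem}[{\cite[Theorems 1 and 3]{MRMJ}, \cite[Section V]{BGPR}}]
\label{thm-known}
Let $p=2$ and $K=3$, and let all nine $m_{ij}$ be non-zero. PBNA with the transform approach and block time-varying LECs achieves rates tending to $(\frac12,\frac12,\frac12)$ if and only if (\ref{eq-red}) holds.
\end{theorem}

\section{Half Rate using Time-Invariant LECs and Memoryless Nodes}
\label{sec3}
Throughout this section $K\geq3$, and each link carries $K-1$ sub-symbols. We want to deliver one sub-symbol per slot for each session.

A \emph{system} is a family of $K$ paths. It is \emph{light} if no link lies on all of them. A light system of paths from $S_i$ to $T_i$ solves the problem by routing.

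A node $v$ is a \emph{core node} if $S_i\preceq v\preceq T_i$ for all $i$. A link \emph{separates the sources from $v$} if it lies on every path from any source to $v$. A core node is \emph{in-free} if no link separates the sources from it. It is \emph{out-free} if no link separates it from the destinations in the corresponding sense.

\begin{lemma}
\label{lem-free}
The following statements hold, as do those obtained by reversing all links.
\begin{enumerate}
\item If a core node $v$ is not in-free, then the tail of the first link that separates the sources from $v$ is an in-free core node.
\item If $a$ is in-free and $v$ is a core node, possibly equal to $a$, then there is a light system with one path from each source, in which one path ends at $v$ and the others end at $a$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app-free}.
\end{IEEEproof}

A link is a \emph{common bottleneck} if it lies on every path from $S_i$ to $T_i$, for every $i$. Routing can fail even when there is no common bottleneck. The next lemma shows that the network then contains a $K$-session version of the grail network of \cite{WaS}.

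\begin{lemma}
\label{lem-grail}
Suppose that there is no common bottleneck and no light system of paths from $S_i$ to $T_i$. Then, after renumbering the sessions, there are
\begin{itemize}
\item a path $P$ from a node $a$ to a node $d$, through nodes $b$ and $c'$ with $a\prec b\prec c'\prec d$;
\item light systems of paths $P_i^-$ from $S_i$ to $a$ and $P_i^+$ from $d$ to $T_i$;
\item a path $Q^-$ from $S_1$ to $c'$ and a path $Q^+$ from $b$ to $T_1$.
\end{itemize}
The paths $Q^-$ and $Q^+$ share no link with each other, with $P$, or with any $P_i^{\pm}$ for $i\neq1$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app-grail}.
\end{IEEEproof}

If there is a common bottleneck $e$ and the sessions are not tight, then $G_e$ has a cycle. In that case we use the familiar code for a cycle of side information in index coding \cite{BBJK}. In both constructions, the work lies in correcting mismatched delays at a source or at a destination without exceeding the capacity of any link.

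\begin{theorem}
\label{thm-main}
For a $K$-S $K$-D MUN-D with $K\geq3$, exactly one of the following holds.
\begin{enumerate}
\item The set of all sessions is tight. The capacity region is then $\{R\geq0:\sum_iR_i\leq1\}$.
\item For every prime power $q_0$, there is a zero-error code over links of size $q_0^{K-1}$ that gives every session rate exactly $\frac1{K-1}$. Its intermediate nodes are memoryless. Its LECs are time-invariant $(K-1)\times(K-1)$ matrices with entries in $\{0,1,-1\}$. Its decoding delay is at most $3\Delta$.
\end{enumerate}
A deterministic polynomial-time algorithm decides which case holds and, in the second case, constructs the code.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app-main}.
\end{IEEEproof}

\begin{corollary}
\label{cor-half}
The triple $(\frac12,\frac12,\frac12)$ lies in the capacity region of a $3$-S $3$-D MUN-D if and only if the set $\{1,2,3\}$ is not tight. It is then achieved with memoryless intermediate nodes and time-invariant binary $2\times2$ LECs.
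\end{corollary}

In particular, the corollary covers every network in which any PBNA scheme approaches half rate. It covers other networks as well.

\begin{example}
\label{eg-grail}
Take the links
\[
S_1a,\ S_2a,\ S_3s,\ sa,\ sc,\ ab,\ bc,\ cd,\ dT_1,\ dT_2,\ br,\ dr,\ rT_3.
\]
The link $sc$ has delay two, and the others have delay one. Every path to $T_1$ or $T_2$ contains $cd$. Hence $m_{11}=\phi_{13}$, and (\ref{eq-red}) fails.

Let $x_1,x_2,x_3$ be the binary source streams. On $S_3s$ send $(x_3(t),x_3(t-1))$. Node $s$ forwards the first bit to $a$ and the second to $c$. The links $ab$ and $bc$ carry $(x_1+x_3,x_2)$. The two copies of $x_3$ reach $c$ in the same slot, so $c$ can send $(x_1,x_2)$ on $cd$. Node $r$ receives $x_1+x_3$ from $b$ and $x_1$ from $d$, and forwards both to $T_3$. Every session has rate $\frac12$.
\end{example}

\begin{proposition}
\label{prop-scalar}
In the network of Example \ref{eg-grail}, memoryless intermediate nodes with scalar LECs cannot approach $(\frac12,\frac12,\frac12)$. This holds even if the LECs vary arbitrarily with time, may be zero, and are combined with non-linear encoders and decoders.
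\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app-scalar}.
\end{IEEEproof}

Thus Theorem \ref{thm-main} becomes false if the LECs are required to be scalar.

\subsection{The capacity region up to sum rate two}
We use the following result of \cite{WaS,ShD}, in the form given in \cite{ShD}. In an acyclic network with unit-capacity links, two connected sessions can both have rate one if they do not form a tight set. It is stated there without delays, but delays do not matter when the nodes may buffer.

\begin{theorem}
\label{thm-region}
In a $3$-S $3$-D MUN-D, a non-negative triple with $R_1+R_2+R_3\leq2$ lies in the capacity region if and only if $\sum_{i\in\mathcal A}R_i\leq1$ for every tight set $\mathcal A$. In particular, the symmetric capacity is $\frac13$ if $\{1,2,3\}$ is tight. It is $\frac12$ if some pair is tight but $\{1,2,3\}$ is not. It is at least $\frac23$ if no pair is tight.
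\end{theorem}
\begin{IEEEproof}
Necessity is Lemma \ref{lem-GNS}. By time sharing, it suffices to achieve the vertices of the polytope. Note that subsets of tight sets are tight.

If $\{1,2,3\}$ is tight, the non-zero vertices are the unit vectors. If all three pairs are tight but $\{1,2,3\}$ is not, the only further vertex is $(\frac12,\frac12,\frac12)$, and Corollary \ref{cor-half} applies.

Otherwise some pair, say $\{2,3\}$, is not tight. Every constraint then involves an interval of the ordering $2,1,3$. The constraint matrix is totally unimodular, so the vertices are integral. A vertex with $R_i=2$ has $\{i\}$ not tight and is achieved on two link-disjoint paths. A vertex with $R_i=R_j=1$ has $\{i,j\}$ not tight and is achieved by the two-session result. The remaining non-zero vertices are unit vectors.
\end{IEEEproof}

\begin{remark}
If all three min-cuts are one and some pair is tight, the sum rate cannot exceed two. Theorem \ref{thm-region} then gives the whole capacity region. The theorem also shows that half rate is the optimal symmetric rate only if some pair is tight.
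\end{remark}

\section{PBNA using the Transform Approach for $K$ Sessions}
\label{sec4}
We now return to scalar LECs. The transform approach produces parallel channels indexed by a finite set $\Omega$ of points $\xi$, with gains $M_{ij}(\xi)$.
\begin{itemize}
\item \emph{Time-invariant LECs:} The assignment $\eps$ is fixed and arbitrary, $\xi=D$, and $\Omega$ is the set of $\ell$-th roots of unity.
\item \emph{Block time-varying LECs:} Here $\xi=(\eps,D)$, and each block contributes its own LECs paired with all the $\ell$-th roots of unity.
\end{itemize}
In both cases we regard $M_{ij}$ as a polynomial in $\xi$.

A sequence of sets $\Omega$ is \emph{generic} if, for each fixed degree bound, the largest fraction of $\Omega$ on which a non-zero polynomial obeying that bound vanishes tends to zero. Roots of unity of growing order are generic. By the Schwartz--Zippel lemma, so are the sets obtained in the second case when the LECs also run through a product grid whose sides grow. For block time-varying LECs, genericity plays the role of the random choice in \cite{MDRJMV}.

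A linear precoding scheme assigns to $S_i$ a subspace $V_i$ of the functions $\Omega\to\F$. Destination $T_j$ can decode if multiplication by $M_{jj}$ is injective on $V_j$ and
\[
M_{jj}V_j\cap\sum_{i\neq j}M_{ij}V_i=\{0\}.
\]
The rate of session $j$ is $\dim V_j/|\Omega|$.

Let $\Gamma$ be the undirected bipartite graph that joins $S_i$ to $T_j$ when $i\neq j$ and $M_{ij}\neq0$. Fix a spanning forest of $\Gamma$. Choose products $\mu_i,\nu_j$ of integer powers of the non-zero transfer functions so that
\[
h_{ij}=\frac{M_{ij}}{\mu_i\nu_j}
\]
equals $1$ on the edges of the forest. For a component $C$ of $\Gamma$, let $L_C$ be the field generated over $\F$ by the $h_{ij}$ on the edges of $C$.

\begin{theorem}
\label{thm-field}
Let every $M_{jj}$ be non-zero, and let the sequence of sets $\Omega$ be generic. Linear precoding can give every session a rate of at least $\frac12-o(1)$ if and only if there is no $j$ for which $S_j$ and $T_j$ lie in the same component $C$ and $h_{jj}\in L_C$.
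\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app-field}.
\end{IEEEproof}

The precoders in the proof are the monomial precoders of \cite{CaJ,DVJM}, applied to small groups of frequencies. The converse uses almost invariant subspaces, as do the bounds of \cite{LiO} for wireless channels. A criterion of a related kind for constant Gaussian channels appears in \cite{GSJBS}.

For block time-varying LECs, the criterion does not depend on the delays, by the automorphism of Section \ref{sec2}. This extends the reduction of \cite{BGPR} from delay networks to instantaneous networks to any number of sessions.

For time-invariant LECs and three sessions, the criterion can be written in terms of the functions used in \cite{BGPR}:
\[
\eta=\frac{M_{21}M_{32}M_{13}}{M_{31}M_{23}M_{12}},\quad
b_1=\frac{M_{21}M_{13}}{M_{11}M_{23}},\quad
b_2=\frac{M_{22}M_{13}}{M_{12}M_{23}},\quad
b_3=\frac{M_{33}M_{12}}{M_{13}M_{32}}.
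\]

\begin{corollary}
Fix time-invariant LECs for which all nine $M_{ij}(D)$ are non-zero. PBNA using the transform approach can approach $(\frac12,\frac12,\frac12)$ if and only if no $b_i(D)$ is a rational function of $\eta(D)$.
\end{corollary}
\begin{IEEEproof}
The graph $\Gamma$ is a $6$-cycle. The functions $\eta$ and $b_i$ do not change when $M$ is replaced by $h$. Thus $L_\Gamma=\F(\eta)$, and $b_i$ is $h_{ii}^{\pm1}$ times a non-zero element of this field.
\end{IEEEproof}

This is a finite test. If $\eta$ is constant, it asks that each $b_i$ be non-constant. Otherwise, since degrees multiply under composition, it asks that the functions $\eta^t$ and $b_i\eta^t$, for $0\leq t\leq\deg b_i$, be linearly independent for each $i$.

\begin{example}
\label{eg-TI}
Take the links
\begin{gather*}
S_2u_1,\ S_3u_1,\ u_1v_1,\ v_1u_2,\ S_1u_2,\ u_2v_2,\ v_2u_3,\ u_3v_3,\\
v_1u_3,\ v_2T_2,\ v_3T_3,\ v_3T_1,\ S_2T_1.
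\end{gather*}
The link $v_1u_3$ has delay three, and the others have delay one. Up to factors attached to the sources and destinations,
\[
[m_{ij}]=\begin{bmatrix}1&1&1\\ \gamma+\sigma&1&\gamma\\ \gamma&1&\gamma\end{bmatrix},
\]
where $\gamma$ and $\sigma$ are algebraically independent. For $i=1,2$ we have $m_{ii}=1$ and $\{\phi_{ij},\phi_{ik}\}=\{\gamma,1+\sigma/\gamma\}$. For $i=3$ we have $m_{33}=\gamma$ and $\{\phi_{31},\phi_{32}\}=\{1,\gamma^2/(\gamma+\sigma)\}$. So (\ref{eq-red}) holds, and block time-varying PBNA approaches half rate.

Now fix any time-invariant scalar LECs with $M_{11}M_{22}M_{33}\neq0$. The link $u_2v_2$ lies on all paths that contribute to $M_{11}$, $M_{22}$ or $M_{12}$. All three factor through it, so $M_{12}\neq0$. In the same way, $u_3v_3$ gives $M_{13}\neq0$ and $u_1v_1$ gives $M_{23}\neq0$. Hence $\Gamma$ contains the path $T_2,S_1,T_3,S_2$.

Choose a spanning forest that contains this path. Then $h_{22}=b_2$. The functions $M_{22},M_{13},M_{12},M_{23}$ are monomials in $D$ of degrees $5,5,3,7$, so $b_2$ is constant. By Theorem \ref{thm-field}, no assignment of time-invariant scalar LECs and no choice of precoding matrices approaches half rate. The reduced feasibility conditions are therefore not sufficient for the time-invariant scheme of \cite{BGPR}.
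\end{example}

\section{PBNA using Time-Varying LECs}
\label{sec5}
In this section $K=3$, $p=2$, and all nine $m_{ij}$ are non-zero. The scalar LECs may change arbitrarily from slot to slot. The sources transmit for $N$ slots, and $S_i$ conveys $n_i$ symbols without error. We allow non-linear encoders and decoders.

Let $\mathsf M_{ij}$ be the linear map from the $N$ inputs of $S_i$ to the outputs of $T_j$, and put
\[
\rho=N-\min_{1\leq i,j\leq3}\rank\mathsf M_{ij}.
\]
The time-varying scheme of \cite[Section IV-B]{BGPR} sends $n$ symbols after a prefix of length $d_{max}\leq\Delta$, and it requires all nine resulting $n\times n$ matrices to be invertible. It therefore has $\rho\leq\Delta$. Define $\mathcal R$ to be the set of limits of $(n_1,n_2,n_3)/N$ over schemes with $N\to\infty$ and $\rho=o(N)$.

Say that a link \emph{cuts} $(i,j)$ if it lies on every path from $S_i$ to $T_j$. The graph-theoretic meaning of the relations excluded by (\ref{eq-red}) was found in \cite{MDRJMV}. We prove the form that we need.

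\begin{lemma}
\label{lem-graph}
\begin{enumerate}
\item If $m_{ii}=\phi_{ij}$, then one link cuts $(i,i)$, $(j,i)$, $(i,k)$ and $(j,k)$.
\item If $m_{11}=\phi_{12}+\phi_{13}$, then there are distinct links $f$ and $g$ such that $f$ cuts $(2,1),(2,3),(1,3)$, $g$ cuts $(3,1),(3,2),(1,2)$, and every path from $S_1$ to $T_1$ contains exactly one of them. No path contains both. Moreover, $f$ is not reachable from $S_3$ and does not lead to $T_2$, while $g$ is not reachable from $S_2$ and does not lead to $T_3$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app-graph}.
\end{IEEEproof}

\begin{theorem}
\label{thm-TV}
The region $\mathcal R$ consists of the non-negative triples that satisfy the following inequalities.
\begin{enumerate}
\item If $m_{ii}=\phi_{ij}$ for some $i\neq j$: \ $R_1+R_2+R_3\leq1$.
\item If $m_{ii}=\phi_{ij}+\phi_{ik}$ for some $i$: \ $R_i+R_j\leq1$, \ $R_i+R_k\leq1$, \ $R_i+2R_j+2R_k\leq2$.
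\item If (\ref{eq-red}) holds: \ $R_1+R_2\leq1$, \ $R_1+R_3\leq1$, \ $R_2+R_3\leq1$.
\end{enumerate}
Block time-varying LECs with linear precoding achieve all of $\mathcal R$. For finite $N$, every scheme satisfies these inequalities with $R_i=n_i/N$, up to an additive error of $6(\Delta+\rho)/N$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app-TV}.
\end{IEEEproof}

\begin{remark}
The symmetric points of the three regions are $\frac13$, $\frac25$ and $\frac12$. These are the values found in \cite{MDRJMV} for linear precoding with random LECs and no delay. Theorem \ref{thm-TV} answers the first question of \cite{BGPR} in the regime $n\gg d_{max}$ assumed there: time-varying LECs gain at most $O(\Delta/n)$ over block time-varying LECs. In particular, the advantage seen in \cite[Example 4]{BGPR}, where $n=8$ and $d_{max}=5$, disappears as $n$ grows.
\end{remark}

\section{Conclusion}
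\label{sec6}
For $K\geq3$ unicast sessions in an acyclic network with unit-capacity links, the symmetric capacity is either $\frac1K$ or at least $\frac1{K-1}$, and a single-link cut decides which. Neither delays nor memoryless intermediate nodes change this, provided that the nodes may act on sub-symbols. For scalar LECs, we found the exact condition for transform-domain PBNA to approach half rate, and the asymptotic region of time-varying PBNA for three sessions.

We have not settled the following problems.
\begin{enumerate}
\item What is the three-session capacity region above sum rate two? This contains the two-unicast problem at rates near $(1,2)$, for which GNS bounds are not tight \cite{KATW}.
\item Which networks support half rate with memoryless nodes and scalar time-varying LECs, when no rank condition is imposed? By Proposition \ref{prop-scalar}, this class is strictly smaller than that of Corollary \ref{cor-half}.
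\item Can the criterion of Theorem \ref{thm-field} for block time-varying LECs be tested in polynomial time when $K>3$?
\end{enumerate}

\appendices

\section{Proof of Lemma \ref{lem-free}}
\label{app-free}
\begin{IEEEproof}
1) The links that separate the sources from $v$ all lie on one path, so there is a first one, $h$. Its tail is reachable from every source and precedes $v$, so it is a core node. A link separating the sources from this tail would also separate them from $v$, and would come before $h$.

2) Give every link capacity $K-1$. Add a super-source with an arc of capacity $1$ to each $S_i$. Add a super-sink with an arc of capacity $1$ from $v$ and an arc of capacity $K-1$ from $a$. We claim that every cut has capacity at least $K$.

A cut with two or more links has capacity at least $2(K-1)\geq K$. A cut with exactly one link must also contain an added arc, because some source still reaches $a$ after that link is deleted. A cut with no link must contain all the arcs at the super-source or both arcs at the super-sink, because every source reaches both $a$ and $v$.

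An integral flow of value $K$ therefore exists, and it decomposes into the required paths.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem-grail}}
\label{app-grail}
\begin{IEEEproof}
Every system of paths from $S_i$ to $T_i$ has a common link, and both ends of that link are core nodes. So core nodes exist, and by Lemma \ref{lem-free} so do in-free ones. No core node is both in-free and out-free, since light systems into and out of it could be concatenated.

Let $c$ be $\preceq$-maximal among the in-free core nodes. It is not out-free. Let $g$ be the last link that separates $c$ from the destinations, and let $d$ be the head of $g$. Then $d$ is an out-free core node and $c\prec d$.

\emph{Step 1: Every path from a source to a core node $w\succeq c$ passes through $c$.}

Let $w\succ c$. Then $w$ is not in-free. Let $h$ be the first link that separates the sources from $w$. It lies on a path from a source through $c$ to $w$. If it came before $c$ on this path, it would separate the sources from $c$. So its tail is an in-free core node $\succeq c$, and by maximality it equals $c$.

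\emph{Step 2: The nodes $b$ and $a$.}

Since $g$ is not a common bottleneck, some session has a path that avoids $g$, and therefore avoids $c$. Route the other sessions through $c$. The head of a common link is a core node comparable with $c$, and by Step 1 it is $\prec c$. Thus some core node $\prec c$ has a path to a destination that avoids $c$. Let $b$ be a maximal such node.

Call a path from $b$ to a destination an \emph{exit} if it avoids $c$. Let $J\neq\emptyset$ be the set of $j$ for which $T_j$ is the end of an exit. Apart from $b$, an exit contains no node $\preceq c$, since such a node would be a core node contradicting the choice of $b$. By Step 1, it contains no core node $\succeq c$. Hence
\begin{equation}
\label{eq-exit}
\text{no link of an exit has a head that is a core node comparable with $c$.}
\end{equation}

A link separating $b$ from the destinations would lie on an exit and on a path through $c$, and its head would be a core node. This contradicts (\ref{eq-exit}). So $b$ is out-free, and hence not in-free. Let $f$ be the first link that separates the sources from $b$. Its tail $a$ is in-free. Fix a path $P$ from $a$ through $b$ and $c$ to $d$. It begins with $f$.

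Let $Z$ be the set of nodes $w$ with $\operatorname{head}(f)\preceq w\preceq b$. Every node on a path from a source to $b$ is $\preceq a$ or lies in $Z$. A path that avoids $f$ and starts at a source, or at a core node $\preceq a$, contains no node of $Z$. Otherwise it could be extended to a path from a source to $b$ that avoids $f$.

\emph{Step 3: For $j\in J$, no light system consists of a path from $S_j$ to $b$ and paths from $S_i$ to $c$ for all $i\neq j$.}

Given such paths, extend the first by an exit to $T_j$, and extend the others from $c$ to their destinations. The extended paths have a common link. Its head is a core node comparable with $c$, so by (\ref{eq-exit}) the link is not on the exit. It is therefore on the path from $S_j$ to $b$. So it comes before $c$ and lies on all the given paths.

\emph{Step 4: No core node $v\preceq a$ has a path to $c$ that avoids $f$.}

Suppose otherwise. Take $v$ maximal, and let $Q$ be such a path. By maximality, $Q$ has no node $\preceq a$ other than $v$. It also has no node in $Z$. Hence $Q$ shares no link with any path from a source to $b$.

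Fix $j\in J$. By Lemma \ref{lem-free}, there is a light system $(P_i)$ in which $P_m$ goes from $S_m$ to $v$, for some $m$, and each other $P_i$ goes from $S_i$ to $a$. We first arrange that $m\neq j$. Suppose that $m=j$.
\begin{itemize}
\item If $P_j$ shares a node with another $P_i$, exchange their parts after this node. The number of paths on each link is unchanged, and now $m=i$.
\item If $P_j$ shares no node with the others, choose two further indices $i$ and $k$, which is possible as $K\geq3$. Replace $P_i$ by any path from $S_i$ to $v$, and extend $P_j$ from $v$ to $a$. A common link of the new system would lie on the new $P_i$, so its head would be $\preceq v$. It would then lie on both the old $P_j$ and $P_k$, which is impossible. So the new system is light, and $m=i$.
\end{itemize}

Now extend $P_m$ by $Q$, extend $P_j$ along $P$ to $b$, and extend the others along $P$ to $c$. A common link lies on the path from $S_j$ to $b$, so it is not on $Q$. It is therefore on $P_m$, its head is $\preceq a$, and it lies on every $P_i$. Since $(P_i)$ is light, there is no such link. This contradicts Step 3.

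\emph{Step 5: Only one session enters late or leaves early.}

Let $I$ be the set of $i$ for which $S_i$ has a path to $c$ that avoids $f$. It is non-empty because $c$ is in-free. Suppose that $i\in I$, $j\in J$ and $i\neq j$. Take such a path for $i$, any path from $S_j$ to $b$, and any paths from the other sources to $c$. By Step 3 they have a common link.

The head of this link is reachable from all the sources and is $\preceq b$, so it is a core node. It lies on a path from $S_i$ that avoids $f$, so it is not in $Z$. Hence it is $\preceq a$, and the rest of the path of session $i$ contradicts Step 4. It follows that $I$ and $J$ are the same one-element set, say $\{1\}$.

\emph{Step 6: The paths.}

Lemma \ref{lem-free} gives light systems $(P_i^-)$ into $a$ and $(P_i^+)$ out of $d$. Let $Q^+$ be an exit. Take a path from $S_1$ to $c$ that avoids $f$, and let $Q^-$ be its part up to its first node $c'$ on $P$. We have $c'\neq a$ by Step 4, and $c'\notin Z$. Thus $b\prec c'\preceq c$.

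By construction, $Q^-$ shares no link with $P$. By (\ref{eq-exit}), neither does $Q^+$. All nodes of $Q^-$ are $\preceq c$, so $Q^-$ shares no link with $Q^+$ or with any $P_i^+$. All nodes of $Q^+$ are $\succeq b$, so $Q^+$ misses every $P_i^-$. Finally, if $Q^-$ met $P_i^-$ then $i\in I$, and if $Q^+$ met $P_i^+$ then $i\in J$. Neither can happen for $i\neq1$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm-main}}
\label{app-main}
\begin{IEEEproof}
If the set of all sessions is tight, Lemma \ref{lem-GNS} and time sharing give the stated region, and rate $\frac1{K-1}$ is impossible. Assume that it is not tight. If there is a light system of paths from $S_i$ to $T_i$, we use routing.

In the other cases we use a path $P$ from a node $a$ to a node $d$, together with light systems $(P_i^-)$ into $a$ and $(P_i^+)$ out of $d$. Each $P_i^\pm$ occupies one sub-symbol on its links. Source $S_i$ delays its stream by $\Delta$ slots and sends it along $P_i^-$. We write $x_i$ for this stream as it arrives at $a$.

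Suppose that a node $w$ receives a linear combination containing $x_i$ over a route from $S_i$ through $a$ of delay $\tau$. Suppose also that there is another path from $S_i$ to $w$, of delay $\tau'$. The source can send on that path a second copy of its stream, delayed by $\Delta+\tau-\tau'\in[0,2\Delta]$ slots. The two copies arrive together, so $w$ can cancel $x_i$ without memory. We call the second copy \emph{synchronized at $w$}.

\textbf{Case 1:} There is no common bottleneck.

Take the paths of Lemma \ref{lem-grail}. From $a$ to $c'$, the path $P$ carries
\[
(x_1+x_2,\ x_3,\ \dots,\ x_K).
\]
Node $b$ copies $x_1+x_2$ onto $Q^+$. The path $Q^-$ carries a copy of $x_1$ synchronized at $c'$. From $c'$ to $d$, the path $P$ can therefore carry $(x_2,\dots,x_K)$. Node $d$ sends $x_i$ along $P_i^+$ for $i\geq2$, and sends $x_2$ along $P_1^+$. Destination $T_1$ recovers $x_1$ by subtraction.

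A link of $Q^-$ or $Q^+$ carries at most two sub-symbols, and $2\leq K-1$. Every other link carries at most $K-1$.

\textbf{Case 2:} There is a common bottleneck $e$.

The graph $G_e$ has no loop but has a cycle. Renumber the sessions so that $1\to2\to\dots\to\ell\to1$ is a shortest cycle, and read the indices on it cyclically. Both ends of $e$ are core nodes. By Lemma \ref{lem-free}, there are an in-free $a\preceq\operatorname{tail}(e)$ and an out-free $d\succeq\operatorname{head}(e)$. Choose light systems $(P_i^\pm)$ as above, and choose $P$ through $e$.

For $1\leq i\leq\ell$, let $Q_i$ be a path from $S_i$ to $T_{i+1}$ that avoids $e$. These paths have three properties.
\begin{itemize}
\item[(a)] They are pairwise node-disjoint. If $Q_i$ met $Q_j$ with $j\neq i$, then $G_e$ would contain the arc $i\to j+1$. This would give a loop or a shorter cycle.
\item[(b)] $Q_i$ has no node on $P_{i+1}^-$, $P$ or $P_i^+$. A shared node before $e$ would give a loop at $i+1$, and a shared node after $e$ would give a loop at $i$.
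\item[(c)] For $m\notin\{i,i+1\}$, the path $Q_i$ does not meet both $P_m^-$ and $P_m^+$. Otherwise there would be a loop at $m$.
\end{itemize}

The path $P$ carries the $K-1$ sub-symbols
\[
x_2-x_1,\ \dots,\ x_\ell-x_{\ell-1},\ x_{\ell+1},\ \dots,\ x_K.
\]
Node $d$ also forms $x_1-x_\ell$, which is minus the sum of the first $\ell-1$ entries. It sends $x_{i+1}-x_i$ along $P_{i+1}^+$ for $1\leq i\leq\ell$, and $x_j$ along $P_j^+$ for $j>\ell$.

It remains to remove $x_i$ from $x_{i+1}-x_i$. For each $i\leq\ell$, choose $m\notin\{i,i+1\}$, which is possible as $K\geq3$. By (c), one of the following options is available.
\begin{itemize}
\item \emph{$Q_i$ misses $P_m^+$.} Use only the part of $Q_i$ after its last node on $P_i^-$. That node copies the stream of session $i$ onto this part, and $T_{i+1}$ cancels it using its own memory. The links used avoid $P_i^-$ and $P_{i+1}^-$, and they avoid $P_i^+$ and $P_m^+$.
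\item \emph{$Q_i$ misses $P_m^-$.} Use only the part of $Q_i$ up to its first node $w$ on $P_{i+1}^+$. Send on it a copy of $x_i$ synchronized at $w$, and cancel at $w$. The links used avoid $P_{i+1}^-$ and $P_m^-$, and they avoid $P_i^+$ and $P_{i+1}^+$.
\end{itemize}

No link lies on both a path into $a$ and a path out of $d$. By (a) and (b), each link used on $Q_i$ therefore carries at most $1+(K-2)$ sub-symbols. All other links carry at most $K-1$.

\emph{Delay and complexity.} All coefficients are $0$ or $\pm1$ and are constant in time. A sub-symbol generated at time $t$ passes $a$ and reaches its destination, alone or in a combination, by time $t+2\Delta$. Any term needed for cancellation at the destination arrives at most $\Delta$ slots later.

Tightness is tested by computing every $G_e$. The constructions use only reachability tests and maximum flows. We need not decide in advance whether a light system from the $S_i$ to the $T_i$ exists. Whenever Appendix \ref{app-grail} appeals to its non-existence, failure of that step exhibits one explicitly, and we then use routing.
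\end{IEEEproof}

\section{Proof of Proposition \ref{prop-scalar}}
\label{app-scalar}
\begin{IEEEproof}
Suppose that codes of length $N\to\infty$ have vanishing error probability and $H(W_i)\geq N/2-o(N)$ for all $i$. Let $z$ be the sequence on $S_3s$. After shifting the time index on each link, the sequences on $ab$, $cd$ and $rT_3$ are
\[
u_t=x_t+\beta_tz_t,\qquad w_t=\gamma_tu_t+\gamma_t'z_{t+1},\qquad y_t=\lambda_tu_t+\lambda_t'w_{t-2}.
\]
Here $x$ is a function of $(W_1,W_2)$, and the coefficients are products of LECs. Each sequence has length $N+O(1)$. Put $\zeta_t=\gamma_t\beta_tz_t+\gamma_t'z_{t+1}$, so that $w_t=\gamma_tx_t+\zeta_t$.

Both $T_1$ and $T_2$ decode from $w$. By Fano's inequality,
\[
H(w)\geq N-o(N),\qquad H(\zeta)=H(w\mid W_1,W_2)=o(N).
\]
Hence $H((\gamma_tx_t)_t)\geq N-o(N)$. So $H(x)\geq N-o(N)$, and $\gamma_t\neq0$ for all but $o(N)$ values of $t$.

Let $B=\{t:\beta_t\neq0\}$ and $B^*=\{t\in B:t+1\notin B\}$. From $\zeta$ and those $z_t$ for which $t\in B^*$ or $\gamma_t=0$, a backward recursion gives $z_t$ for every $t\in B$. Together with $x$, these data determine $y$. Thus
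\[
N/2-o(N)\leq I(W_3;y)\leq H(y\mid x)\leq|B^*|+o(N).
\]
Membership in $B$ changes at least $2|B^*|-1$ times as $t$ increases, so it alternates at all but $o(N)$ places. In particular, $|B|=N/2+o(N)$. Also, for all but $o(N)$ exceptional values of $t$, we have $t\in B$ if and only if $t-2\in B$.

Now write $y_t=(\Lambda x+Cz)_t+\lambda_t'\zeta_{t-2}$, where
\[
(\Lambda x)_t=\lambda_tx_t+\lambda_t'\gamma_{t-2}x_{t-2},\qquad C=\operatorname{diag}(\lambda_t\beta_t).
\]
Since $H(\Lambda x)\geq H(x)-\dim\ker\Lambda\geq\rank\Lambda-o(N)$, we get
\[
I(W_3;y)\leq H(\Lambda x+Cz)-H(\Lambda x)+H(\zeta)\leq\rank[\Lambda\ \ C]-\rank\Lambda+o(N).
\]

Delete the exceptional rows, which changes each rank by $o(N)$. The rows in $B$ and the rows outside $B$ now involve disjoint sets of variables, and $C$ vanishes on the latter. Only the rows in $B$ contribute to the difference of ranks.

Let $n_0$ of these rows have $\lambda_t\neq0$. The difference is at most $n_0$, because $C$ has rank $n_0$ on them. It is also at most $|B|-n_0$, because those $n_0$ rows of the triangular matrix $\Lambda$ are independent. Therefore
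\[
I(W_3;y)\leq|B|/2+o(N)=N/4+o(N),
\]
which is a contradiction.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm-field}}
\label{app-field}
\begin{IEEEproof}
Put $N=|\Omega|$. Any fixed non-zero polynomial vanishes at only $o(N)$ points. We may discard such points by restricting each $V_i$ to functions that vanish on them. This preserves decodability and costs $o(N)$ dimensions. Discard the zeros of all the non-zero $M_{ij}$. Rescaling the inputs and outputs then replaces the gains $M_{ij}$ by $h_{ij}$.

\emph{If part:} Fix $\delta>0$. For a component $C$, consider the $\F$-span of the monomials of degree at most $r$ in the $h_{ij}$ on the edges of $C$. Its dimension is bounded by a polynomial in $r$. So there are two consecutive spans $U_C\subseteq U_C^+$ with $\dim U_C^+\leq(1+\delta)\dim U_C$.

Let $n_0$ be a common multiple of the numbers $\dim U_C$. Let $\Theta_C$ be the span of $n_0/\dim U_C$ new indeterminates, different for different components. Denote all these indeterminates by $\theta$. If $S_j\in C$ and $T_j\in C'$, put
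\[
E_j=h_{jj}U_C\Theta_C+U_{C'}^+\Theta_{C'}.
\]
This sum is direct. For $C\neq C'$, its two terms involve different indeterminates. For $C=C'$, a non-zero common element would give $h_{jj}\in L_C$. Moreover, $\dim E_j\leq s:=\lfloor(2+\delta)n_0\rfloor$.

If $\psi_1,\dots,\psi_t$ are linearly independent rational functions, the determinant of their values at $t$ independent variable points is a non-zero rational function. Multiply such determinants for bases of the $E_j$, and clear denominators. We obtain a non-zero polynomial $\Phi$ in $s$ points $(\xi_l,\theta_l)$. If $\Phi$ does not vanish, then evaluation at these points is injective on every $E_j$. Fix the $\theta_l$ in $\F$ so that $\Phi$ remains a non-zero polynomial in the $\xi_l$.

For large $N$, every set of at least $\delta N$ retained points contains distinct $\xi_1,\dots,\xi_s$ with $\Phi\neq0$. To see this, choose the points one at a time, keeping the partially evaluated polynomial non-zero. Each choice has only to avoid the earlier points and the zeros of one non-zero polynomial of degree at most $\deg\Phi$. Repeating this divides all but $\delta N+o(N)$ points into such groups.

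On each group, a source in $C$ sends the values of an element of $U_C\Theta_C$. Destination $T_j$ receives the values of an element of $E_j$. Its own signal lies in the first summand, and all interference lies in the second. So it can decode, and each rate is at least $(1-\delta)/(2+\delta)-o(1)$. Let $\delta$ tend to zero sufficiently slowly.

\emph{Only if part:} Suppose that all rates are at least $\frac12-o(1)$, that $S_j,T_j\in C$, and that $h_{jj}=F/G$. Here $F$ and $G$ are polynomials in the gains on the edges of $C$, and $G$ is not the zero function. Discard the zeros of $G$ too. Multiplication by $F$, by $G$, or by any non-zero gain is then invertible.

Write $A\approx B$ for subspaces with $\dim(A+B)-\dim(A\cap B)=o(N)$. This relation is transitive and is preserved by invertible linear maps.

The interference space $I_l=\sum_{i\neq l}h_{il}V_i$ has dimension at most $N-\dim V_l\leq N/2+o(N)$. Hence $h_{il}V_i\approx I_l$ on every edge of $\Gamma$. Following the spanning tree of $C$, on which the gains are $1$, we find that all the spaces $V_i$ and $I_l$ attached to $C$ are $\approx V_j$. Therefore
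\[
\dim(V_j+hV_j)=\dim V_j+o(N)
\]
for every gain $h$ on an edge of $C$.

This property holds for constants and is preserved by sums and products. So it holds for $F$ and $G$, and invertibility gives $FV_j\approx V_j\approx GV_j$. Thus $h_{jj}V_j\approx V_j\approx I_j$. This is impossible, since $h_{jj}V_j$ has dimension at least $N/2-o(N)$ and meets $I_j$ trivially.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem-graph}}
\label{app-graph}
\begin{IEEEproof}
For links $e$ and $e'$, let $m_{ee'}$ be the sum of the products of LECs over the paths from $e$ to $e'$. A numerical index stands for the corresponding virtual link. If $e$ cuts $(i,j)$, then $m_{ij}=m_{ie}m_{ej}$. We use the standard fact that a $2\times2$ minor of these transfer functions is non-zero if and only if two link-disjoint paths join the corresponding pairs of links \cite{KoM}. Part 1) follows from this fact and Menger's theorem.

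For part 2), let $f$ be the last link that cuts both $(2,1)$ and $(2,3)$. Let $g$ be the last link that cuts both $(3,1)$ and $(3,2)$. Virtual links are allowed here, so both exist. The hypothesis becomes
\begin{equation}
\label{eq-id}
m_{11}m_{f3}m_{g2}=m_{13}m_{f1}m_{g2}+m_{12}m_{g1}m_{f3}.
\end{equation}

The polynomials $m_{f1}$ and $m_{f3}$ are homogeneous of degree one in the LECs leaving $f$. Each has exactly one irreducible factor involving these LECs. Call the factors $\pi_{f1}$ and $\pi_{f3}$.

These factors are not associates. If they were, $m_{f1}/m_{f3}$ would not depend on the LECs leaving $f$. All minors from two links following $f$ to $T_1,T_3$ would then vanish. But the choice of $f$ and Menger's theorem give two link-disjoint paths from the head of $f$ to $T_1$ and $T_3$.

If either factor divides a non-zero $m_{ee'}$, then $m_{ee'}$ vanishes together with the LECs leaving $f$. So $f$ lies on every path from $e$ to $e'$. Define $\pi_{g1}$ and $\pi_{g2}$ in the same way; they have the same properties.

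By (\ref{eq-id}), $\pi_{f3}$ divides $m_{13}$ or $m_{g2}$, and $\pi_{g2}$ divides $m_{12}$ or $m_{f3}$. Suppose first that the second alternative holds in both cases. Each of $f$ and $g$ then lies on a path starting with the other, so $f=g$. Since $\pi_{f1}$ divides the right side of (\ref{eq-id}) but divides neither $m_{f2}$ nor $m_{f3}$, it divides $m_{11}$. Hence $m_{1f}\neq0$. Comparing the terms of degree one in the LECs entering $f$ gives
\[
m_{1f}m_{f1}m_{f2}m_{f3}=2\,m_{1f}m_{f1}m_{f2}m_{f3},
\]
a contradiction.

By symmetry, we may therefore assume that $\pi_{f3}\mid m_{13}$. Then $f$ cuts $(1,3)$, and $\phi_{12}=m_{1f}m_{f1}$. It follows that $\phi_{13}=m_{12}m_{g1}/m_{g2}=m_{11}-\phi_{12}$ is a polynomial. So $\pi_{g2}\mid m_{12}$, the link $g$ cuts $(1,2)$, and
\[
m_{11}=m_{1f}m_{f1}+m_{1g}m_{g1}.
\]
Comparing coefficients shows that $f\neq g$ and that every path from $S_1$ to $T_1$ contains exactly one of them.

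Both links are reachable from $S_1$ and lead to $T_1$, so no path contains both. A path from $S_3$ through $f$ to $T_1$, or from $S_1$ through $f$ to $T_2$, would have to contain $g$. Hence neither exists. The statements about $g$ follow by symmetry.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm-TV}}
\label{app-TV}
\begin{IEEEproof}
\emph{Converse:} Put $\kappa=\Delta+\rho$. Each link and each output is active in at most $N+\Delta$ slots. If $e$ cuts $(i,j)$, then $\mathsf M_{ij}=\mathsf M_{ej}\mathsf M_{ie}$, where the factors are the maps from $S_i$ to $e$ and from $e$ to $T_j$. Each of these three maps has rank at least $N-\rho$, and hence a kernel of dimension at most $\kappa$. Applying any of them lowers the entropy of a random vector by at most $\kappa$. Also, $H(X_i)=H(W_i)=n_i$.

Since $Y_j$ determines $W_j$,
\[
N+\Delta\geq H(Y_j\mid W_k)=n_j+H(\mathsf M_{ij}X_i)\geq n_j+n_i-\kappa.
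\]
This gives the pairwise bounds.

In case 1), take the link $e$ of Lemma \ref{lem-graph} and put $Z=\mathsf M_{ie}X_i+\mathsf M_{je}X_j$. Then
\[
Y_i=\mathsf M_{ei}Z+\mathsf M_{ki}X_k,\qquad Y_k=\mathsf M_{ek}Z+\mathsf M_{kk}X_k.
\]
As $W_k$ is independent of $(Z,W_i)$, the vector $Z$ determines $W_i$. Thus $H(Z)\geq n_i+n_j-\kappa$. Also $N+\Delta\geq H(Y_k)\geq n_k+H(Z)-\kappa$. Therefore $n_1+n_2+n_3\leq N+3\kappa$.

In case 2), take $i=1$. By Lemma \ref{lem-graph}, the sequences on $f$ and $g$ are
\[
Z_f=\mathsf M_{1f}X_1+\mathsf M_{2f}X_2,\qquad Z_g=\mathsf M_{1g}X_1+\mathsf M_{3g}X_3.
\]
They determine $Y_1$, and hence $W_1$. So
\[
H(Z_f)+H(Z_g)\geq n_1+H(Z_f,Z_g\mid W_1)\geq n_1+n_2+n_3-2\kappa.
\]
From $Y_3=\mathsf M_{f3}Z_f+\mathsf M_{33}X_3$ we get $H(Z_f)\leq N+\Delta-n_3+\kappa$. Similarly, $H(Z_g)\leq N+\Delta-n_2+\kappa$. Together these give $n_1+2n_2+2n_3\leq2N+6\kappa$.

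\emph{Achievability:} The unit vectors are achieved by letting one source transmit, with LECs for which all $M_{ij}(D)$ are non-zero. By time sharing, this settles case 1). The only other non-zero vertex in case 3) is $(\frac12,\frac12,\frac12)$, which is given by Theorem \ref{thm-known}. In case 2), with $i=1$, the only other non-zero vertex is $(\frac23,\frac13,\frac13)$. We achieve it with the three-slot alignment scheme of \cite{CaJ,DVJM}, after checking its independence conditions.

Assign to the three sources the function spaces
\[
\langle1/\phi_{12},\,1/\phi_{13}\rangle,\qquad\langle1/m_{21}\rangle,\qquad\langle1/m_{31}\rangle.
\]
At $T_1$, both interfering signals lie in $\langle1\rangle$. At $T_2$, the signal of $S_3$ lies in the space received from $S_1$, since $m_{32}/m_{31}=m_{12}/\phi_{13}$. The same holds for the signal of $S_2$ at $T_3$. So each destination sees the span of three functions. We check that they are linearly independent.

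Grade the functions by their degrees in the LECs entering $f$ and in the LECs entering $g$. The functions $\phi_{12}=m_{1f}m_{f1}$ and $\phi_{13}=m_{1g}m_{g1}$ have bidegrees $(1,0)$ and $(0,1)$. Their ratio is therefore not constant. The three functions at $T_1$ are
\[
1,\qquad1+\phi_{13}/\phi_{12},\qquad1+\phi_{12}/\phi_{13},
\]
and they are independent.

After multiplication by $m_{21}$, the three functions at $T_2$ are
\[
m_{22},\qquad\phi_{21}=\frac{m_{1g}m_{g2}m_{2f}}{m_{1f}},\qquad\phi_{23}=\frac{m_{g2}m_{2f}m_{f1}}{m_{g1}}.
\]
By Lemma \ref{lem-graph}, they are homogeneous of bidegrees $(0,0)$, $(0,1)$ and $(1,0)$. So they are independent. The case of $T_3$ is symmetric.

The automorphism of Section \ref{sec2} carries these statements over to the $M_{ij}$. Take a generic sequence of sets $\Omega$ for block time-varying LECs. As in Appendix \ref{app-field}, all but $o(|\Omega|)$ of the points can be divided into triples on which evaluation is injective at every destination. Each triple carries $(2,1,1)$ symbols. Finally, all the gains are non-zero at all but $o(|\Omega|)$ points, so $\rho=o(N)$.
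\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{ACLY} R. Ahlswede, N. Cai, S.-Y. R. Li and R. W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, no. 4, 2000.
\bibitem{KoM} R. Koetter and M. M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol. 11, no. 5, 2003.
\bibitem{KATW} S. Kamath, V. Anantharam, D. Tse and C.-C. Wang, ``The two-unicast problem,'' arXiv:1506.01105.
\bibitem{WaS} C.-C. Wang and N. B. Shroff, ``Pairwise intersession network coding on directed networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 8, 2010.
\bibitem{ShD} S. Shenvi and B. K. Dey, ``A simple necessary and sufficient condition for the double unicast problem,'' arXiv:0909.5268.
\bibitem{CLFF} K. Cai, K. B. Letaief, P. Fan and R. Feng, ``On the solvability of 2-pair unicast networks: A cut-based characterization,'' arXiv:1007.0465.
\bibitem{HuR} S. Huang and A. Ramamoorthy, ``On the multiple unicast capacity of 3-source, 3-terminal directed acyclic networks,'' arXiv:1302.4474.
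\bibitem{DVJM} A. Das, S. Vishwanath, S. Jafar and A. Markopoulou, ``Network coding for multiple unicasts: An interference alignment approach,'' arXiv:1008.0235.
\bibitem{CaJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and the degrees of freedom for the $K$ user interference channel,'' arXiv:0707.0323.
\bibitem{HWS} J. Han, C.-C. Wang and N. B. Shroff, ``Analysis of precoding-based intersession network coding and the corresponding 3-unicast interference alignment scheme,'' in \emph{Proc. Allerton Conf.}, 2011.
\bibitem{MRMJ} C. Meng, A. Ramakrishnan, A. Markopoulou and S. A. Jafar, ``On the feasibility of precoding-based network alignment for three unicast sessions,'' arXiv:1202.3405.
\bibitem{MDRJMV} C. Meng, A. K. Das, A. Ramakrishnan, S. A. Jafar, A. Markopoulou and S. Vishwanath, ``Precoding-based network alignment for three unicast sessions,'' arXiv:1305.0868.
\bibitem{RDM} A. Ramakrishnan, A. Das, H. Maleki, A. Markopoulou, S. Jafar and S. Vishwanath, ``Network coding for three unicast sessions: Interference alignment approaches,'' in \emph{Proc. Allerton Conf.}, 2010.
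\bibitem{PrR} K. Prasad and B. S. Rajan, ``On network coding for acyclic networks with delays,'' arXiv:1102.1782.
\bibitem{BGPR} T. D. Bavirisetti, A. Ganesan, K. Prasad and B. S. Rajan, ``Precoding based network alignment using transform approach for acyclic networks with delay,'' arXiv:1310.2809.
\bibitem{BBJK} Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol, ``Index coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 3, 2011.
\bibitem{LiO} C. T. Li and A. \"Ozg\"ur, ``Channel diversity needed for vector space interference alignment,'' arXiv:1402.5326.
\bibitem{GSJBS} R. G\"ul, D. Stotz, S. A. Jafar, H. B\"olcskei and S. Shamai, ``Canonical conditions for $K/2$ degrees of freedom,'' arXiv:2006.02310.
\end{thebibliography}

\end{document}
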